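\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\MF}{\mathcal{MF}(K)}

\title[A short proof of the $p$-adic criterion]{A Short Proof of the $p$-adic Criterion for the Algebraic Independence of $E$- and $G$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider power series $f_1,\ldots,f_m$ with constant term $1$ over a finite extension $K$ of $\Qp$, each annihilated by a differential operator that has a strong Frobenius structure and maximal order of multiplicity at zero. For $K$ totally ramified, Vargas-Montoya proved that these series are algebraically dependent over the field $E_p$ of analytic elements exactly when a nontrivial product of their integer powers lies in $E_p$. We give a short, self-contained proof, with no condition on ramification. Reduction of order writes each operator as a product of factors $g\circ z\frac{d}{dz}\circ g^{-1}$, and a comparison of norms shows that every $g$ has integral coefficients. An elementary inequality then exhibits $f_i'/f_i$ as a limit of analytic elements.
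\end{abstract}

\maketitle

\section{Introduction}

Siegel's memoir \cite{Siegel} singled out two families of solutions of linear differential equations over $\overline{\mathbb{Q}}(z)$. A solution $\sum c_jz^j\in\overline{\mathbb{Q}}[[z]]$ is a \emph{$G$-function} when the conjugates of $c_j$ and the least common denominator of $c_0,\ldots,c_j$ grow at most geometrically. The series $\sum c_jz^j/j!$ is then an \emph{$E$-function}. Finding the algebraic relations among such functions is usually hard. For equations of order one, however, a theorem of Kolchin \cite{Kolchin} reduces the problem to finding multiplicative relations.

Vargas-Montoya \cite{VM1} observed that many $G$-functions, and some $E$-functions, do satisfy an equation of order one once its coefficients are allowed to lie in the field $E_p$ of analytic elements. He considered the set $\MF$ of series in $1+zK[[z]]$ annihilated by an operator with maximal order of multiplicity (MOM) at zero and a strong Frobenius structure. Examples include the generating series of the Ap\'ery numbers, for almost all $p$, and suitable rescalings of the exponential and of the Bessel function $J_0$. See \cite[Section 2.4]{VM1} for these, and \cite{VM2} for applications. The following two statements are his when $K/\Qp$ is totally ramified \cite[Theorems 1.1 and 1.2]{VM1}.

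\begin{theo}[Theorem \ref{th:analytic}]\label{th:intro1}
For every finite extension $K$ of $\Qp$, each $f\in\MF$ has coefficients in $\cO_K$ and satisfies $f'/f\in E_p$.
\end{theo}

\begin{theo}[Theorems \ref{th:criterion} and \ref{th:derivatives}]\label{th:intro2}
Suppose that $K/\Qp$ is finite and that $f_1,\ldots,f_m\in\MF$. Each of the following conditions is equivalent to the algebraic dependence of $f_1,\ldots,f_m$ over $E_p$:
\begin{enumerate}[label=(\roman*)]
\item $f_1^{a_1}\cdots f_m^{a_m}\in E_p$ for some nonzero $(a_1,\ldots,a_m)\in\Z^m$;
\item every family $f_1^{(r_1)},\ldots,f_m^{(r_m)}$, with $r_1,\ldots,r_m\geq0$, is algebraically dependent over $E_p$.
\end{enumerate}
\end{theo}

The difficulty lies in Theorem \ref{th:intro1}. Its proof in \cite{VM1} uses Christol's transfer theorem and the Dwork--Frobenius theorem to build an infinite tower of Frobenius antecedents in companion form. It then finds cancellations in the $2\times2$ minors of products of the transition matrices, and derives several families of congruences for $f$ and its images under the Cartier operator. These give first $f(z)/f(z^{p^h})\in E_p$, where $h$ is the period of the Frobenius structure, and finally $f'/f\in E_p$.

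We replace these constructions with one factorization. With $\delta=z\frac{d}{dz}$, reduction of order puts the operator in the form
\[
L=\Bigl(\delta-\frac{\delta g_n}{g_n}\Bigr)\cdots\Bigl(\delta-\frac{\delta g_1}{g_1}\Bigr),\qquad g_1=f,\qquad g_{i+1}=g_i\,(1+\delta t_i),
\]
where the $t_i$ are meromorphic in the open unit disk. A Laurent expansion of $1+\delta t_i$ has constant term $1$. So on a circle inside the disk, the norms of $g_1,\ldots,g_n$ are at least $1$. The MOM condition forces the product of these norms to be $1$, and it follows that all the $g_i$ are integral. Once this is known, it takes a few lines to see that an approximate solution of $L$ is an approximate solution of the rightmost factor $\delta-\delta f/f$. The Frobenius structure supplies approximate solutions in $E_p$, and therefore $f'/f\in E_p$. Apart from basic properties of Gauss norms, the only results we quote are Weierstrass preparation and the Hahn--Banach theorem.

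Several of the ideas have earlier sources. Estimating $p$-adic solutions through the classical factorization into first-order operators is a method of Dwork and Robba \cite{DR}. Adolphson, Dwork and Sperber \cite{ADS} obtained growth estimates at a logarithmic singularity with a single Jordan block, which is our local situation. Proposition \ref{prop:factor} belongs to this line of work, and we claim no priority for its method. The link between bounded solutions and factors defined over analytic elements goes back to Dwork \cite{DworkIII} and Robba \cite{Robba}. Lemma \ref{lem:conv} is known, since it follows from Dwork's trick in the generic disk together with Christol's theorem \cite{Christol}. We prove it directly by applying a polynomial in the connection, a device taken from Kedlaya \cite{Kedlaya}. Lemma \ref{lem:landau} is modelled on Landau's inequality between a function and its first two derivatives. The passage from Theorem \ref{th:intro1} to Theorem \ref{th:intro2} follows \cite{VM1}, with the usual proof of Kolchin's theorem written out.

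The integrality of $f$ was also proved in \cite{VM0}, again with antecedents. Direct arguments are available when more is known about the Frobenius matrix. Beukers and Vlasenko \cite{BV} assume that it is integral and suitably normalized at zero. Dwork's contraction argument, used recently for hyperkloosterman sums in \cite{ASZ}, requires divisibility estimates for its entries. Here, as in \cite{VM1}, the matrix is only assumed to lie in $\mathrm{GL}_n(E_p)$.

Section \ref{sec:results} contains the definitions and precise statements. Section \ref{sec:deduction} reduces them to Theorem \ref{th:analytic}. The plan of the proof of that theorem is given in Section \ref{sec:strategy} and carried out in Sections \ref{sec:factor} and \ref{sec:elements}.

\section{Main results}\label{sec:results}

\subsection{Analytic elements}
We normalize the absolute value of $\Cp$ by $|p|=1/p$ and write $D_0$ for its open unit disk. Throughout, $K\subset\Cp$ is a finite extension of $\Qp$. The valuation rings of $K$ and $\Cp$ are $\cO_K$ and $\cO$.

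The Amice ring $\cA$ consists of the series $u=\sum_{j\in\Z}c_jz^j$ over $\Cp$ whose coefficients are bounded and tend to $0$ as $j\to-\infty$. It is a Banach algebra for the Gauss norm $|u|=\sup_j|c_j|$, and it contains $\Cp(z)$. The closures of $\Cp(z)$ and $K(z)$ in $\cA$ are the valued fields $E_p$ and $E_K$ of \emph{analytic elements}. The norm takes the same values on $E_p$ as on $\Cp$. We write $K_0(z)$ for the ring of elements of $K(z)$ with no pole in $D_0$, and $E_{0,K}\subset K[[z]]$ for its closure. The norm $\|X\|$ of a matrix is the largest norm of its entries.

The derivation $\delta$ of $\cA$ has kernel $\Cp$, satisfies $|\delta u|\leq|u|$, and preserves $E_p$ and $E_K$. The set
\[
\cU=1+z\cO[[z]]
\]
is a multiplicative group of elements of norm $1$. Hence multiplication by an element of $\cU$ is an isometry of $\cA$.

\subsection{Strong Frobenius structures and MOM operators}
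Consider an operator
\[
L=\delta^n+b_1\delta^{n-1}+\cdots+b_n\in E_p[\delta].
\]
Its companion matrix $A$ has ones on the superdiagonal, last row $(-b_n,\ldots,-b_1)$, and zeros elsewhere. The solutions of $\delta x=Ax$ are thus the columns $(u,\delta u,\ldots,\delta^{n-1}u)^{T}$ with $Lu=0$. The operator is \emph{MOM at zero} if every $b_i$ lies in $z\Cp[[z]]$. In that case $L(z^j)\equiv j^nz^j \bmod z^{j+1}$, so a power series solution is determined by its constant term.

Fix an isometric automorphism $\sigma$ of $\Cp$ with $\sigma(K)=K$. The theorems of \cite{VM1} concern the case $\sigma=\mathrm{id}$. Given $h\geq1$, put $q=p^h$ and
\[
\varphi\Bigl(\sum c_jz^j\Bigr)=\sum\sigma^h(c_j)z^{qj}.
\]
This is an isometric ring endomorphism of $\cA$ that preserves $E_p$ and satisfies $\delta\varphi=q\varphi\delta$. A \emph{strong Frobenius structure} of period $h$ on $L$ is a matrix $H\in\mathrm{GL}_n(E_p)$ such that
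\begin{equation}\label{eq:frob}
\delta H=AH-qH\varphi(A).
\end{equation}

\subsection{Main results}

\begin{defi}
A series $f\in1+zK[[z]]$ belongs to $\MF$ if $Lf=0$ for some monic $L\in E_p[\delta]$ that is MOM at zero and has a strong Frobenius structure.
\end{defi}

Definition 2.2 of \cite{VM1} also asks that $b_i\in E_{0,K}$ and $|b_i|\leq1$. We do not need these conditions. The next two statements therefore contain Theorems 1.2, 2.3 and 2.4 of that paper.

\begin{theo}\label{th:criterion}
For $f_1,\ldots,f_m\in\MF$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the $f_i$ are algebraically dependent over $E_K$;
\item the $f_i$ are algebraically dependent over $E_p$;
\item $f_1^{a_1}\cdots f_m^{a_m}\in E_p$ for some nonzero $a\in\Z^m$;
\item $f_1^{a_1}\cdots f_m^{a_m}\in E_{0,K}$ for some nonzero $a\in\Z^m$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:derivatives}
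Let $E$ be $E_K$ or $E_p$, let $f_1,\ldots,f_m\in\MF$, and let $r_1,\ldots,r_m\geq0$. If the $f_i$ are algebraically dependent over $E$, then so are the $f_i^{(r_i)}$. The converse holds provided that no $f_i^{(r_i)}$ is zero.
\end{theo}

Algebraic dependence is understood in $\cA$, which contains $\MF$ by part (i) of the next theorem.

\section{Proof of Theorems \ref{th:criterion} and \ref{th:derivatives}}\label{sec:deduction}

Both results come from the following statement, which contains \cite[Theorem 3.1]{VM1}.

\begin{theo}\label{th:analytic}
Let $f\in\MF$, and let $h$ be the period of a Frobenius structure as in the definition. Then:
\begin{enumerate}[label=(\roman*)]
\item $f\in1+z\cO_K[[z]]$;
\item $f/\varphi(f)\in E_{0,K}$, which for $\sigma=\mathrm{id}$ reads $f(z)/f(z^{p^h})\in E_{0,K}$;
\item $f'/f\in E_{0,K}$.
\end{enumerate}
\end{theo}

We shall work over $\Cp$ and return to $K$ by means of a standard fact.

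\begin{lemm}\label{lem:descent}
One has $E_p\cap K[[z]]=E_{0,K}$.
\end{lemm}

\begin{proof}
The inclusion $\supset$ is clear. Since $K$ is complete and discretely valued, the Hahn--Banach theorem \cite[\S9]{Schneider} extends $\mathrm{id}_K$ to a $K$-linear map $\lambda:\Cp\to K$ with $|\lambda(c)|\leq|c|$. The map $\Theta(\sum c_jz^j)=\sum_{j\geq0}\lambda(c_j)z^j$ is continuous on $\cA$ and fixes each element of $\cA\cap K[[z]]$. As $\overline{K}(z)$ is dense in $E_p$, it suffices to show that $\Theta(\overline{K}(z))\subset K_0(z)$.

An element of $\overline{K}(z)$ can be written with a denominator in $K[z]$, so applying $\lambda$ to its Laurent coefficients gives an element of $K(z)$. By partial fractions over $K$, the latter is the sum of an element of $K_0(z)$ and a fraction that vanishes at infinity and has all its poles in $D_0$. The expansion of this last fraction in $\cA$ involves only negative powers of $z$, and $\Theta$ removes it.
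\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate, and Lemma \ref{lem:descent} gives (iii)$\Rightarrow$(iv). Assume (ii), and write $f^a=f_1^{a_1}\cdots f_m^{a_m}$. By Theorem \ref{th:analytic}, each $f^a$ lies in $\cU$ and $\delta(f^a)\in E_pf^a$. Choose a relation
\[
\sum_{a\in S}e_af^a=0,\qquad e_a\in E_p^\times,
\]
with $S\subset\Z^m$ nonempty and as small as possible. Every term is a unit, so $S$ has at least two elements. After dividing by one term, we may suppose that $0\in S$ and $e_0=1$. Applying $\delta$ gives a relation indexed by $S\setminus\{0\}$, whose terms must all vanish by minimality. For $a\in S\setminus\{0\}$ we get $\delta(e_af^a)=0$. Hence $e_af^a\in\Cp$ and $f^a\in E_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:derivatives}]
By Theorem \ref{th:analytic}(iii), the line $E_Kf_i$ is stable under $d/dz$. So $f_i^{(r_i)}=e_if_i$ with $e_i\in E_K$. If some $e_i$ is zero, the derivatives are trivially dependent. Otherwise the substitution $X_i\mapsto e_iX_i$ is an automorphism of $E[X_1,\ldots,X_m]$ that matches the relations of the two families.
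\end{proof}

\section{Strategy of the proof of Theorem \ref{th:analytic}}\label{sec:strategy}

From now on we fix $f\in\MF$, with $L$, $A$, $H$, $q$ and $\varphi$ as in Section \ref{sec:results}. For an invertible element $g$ of a differential ring, put
\[
D_g=g\circ\delta\circ g^{-1}=\delta-\frac{\delta g}{g}.
\]
Let $H_k=H\varphi(H)\cdots\varphi^{k-1}(H)\in\mathrm{GL}_n(E_p)$. Induction from \eqref{eq:frob} gives
\begin{equation}\label{eq:frobk}
\delta H_k=AH_k-q^kH_k\varphi^k(A)\qquad(k\geq1).
\end{equation}

\smallskip\noindent\textbf{Step 1.} The formal solutions of $L$ at zero converge in $D_0$ (Lemma \ref{lem:conv}).

\smallskip\noindent\textbf{Step 2.} We have $L=D_{g_n}\cdots D_{g_1}$ with $g_1=f$ and all $g_i\in\cU$ (Proposition \ref{prop:factor}). This gives (i).

\smallskip\noindent\textbf{Step 3.} If $(u_k)$ is bounded in $\cA$ and $Lu_k\to0$, then $D_fu_k\to0$ (Proposition \ref{prop:approx}).

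\smallskip\noindent\textbf{Step 4.} We apply Step 3 to normalized entries of the $H_k$ to obtain (iii), and to a constant sequence to obtain (ii).

\section{Constructing an integral factorization}\label{sec:factor}

Let $\cR\subset\Cp[[z]]$ be the ring of series that converge in $D_0$, and let $\cM$ be its fraction field. For $0<\rho<1$, the norm $|\sum c_jz^j|_\rho=\max_j|c_j|\rho^j$ is multiplicative on $\cR$ and so extends to $\cM$. We adjoin an indeterminate $\ell$, standing for $\log z$, with $\delta\ell=1$.

\subsection{Convergence of the formal solutions}

\begin{lemm}\label{lem:conv}
The operator $L$ has a solution $y\in\cR[\ell]$ whose term of highest degree in $\ell$ is $f\ell^{n-1}/(n-1)!$.
\end{lemm}

\begin{proof}
The matrix $N=A(0)$ is the nilpotent Jordan block of size $n$. For $j\geq1$ the map $X\mapsto jX-NX+XN$ is invertible. We can therefore solve
\[
\delta Y=AY-YN,\qquad Y=I+\sum_{j\geq1}Y_jz^j,
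\]
recursively in $M_n(\Cp[[z]])$. The columns of $Y\exp(N\ell)$ solve $\delta x=Ax$, so the entries of its first row are solutions of $L$. The first entry is a power series with constant term $1$, hence equals $f$. The last entry $y$ then has leading term $f\ell^{n-1}/(n-1)!$. It remains to bound the $Y_j$.

Fix $k_0\geq0$ with $\|q^{k_0}A\|\leq1$. For $k>k_0$ put
\[
Q=q^{k-k_0},\qquad P(T)=\prod_{i=1}^{Q-1}\Bigl(1-\frac Ti\Bigr).
\]
We first note that
\begin{equation}\label{eq:P}
P(a+QT)\in\Z_p[T]\qquad\text{for all }a\in\Z.
\end{equation}
Indeed, the Gauss norm of $i-a-QT$ is $\max(|i-a|,|Q|)$, which depends only on $i-a$ modulo $Q$. The product of these norms over $0\leq i<Q$ is therefore $|Q!|$. The factor with $i=0$ is at least $|Q|$, so the product of the others is at most $|(Q-1)!|$. This proves \eqref{eq:P}.

Let $\nabla X=\delta X-AX$ and $Z=P(\nabla)^n(I)$. The entries of $Z$ are polynomials in the $\delta^jb_i$. They are thus bounded power series, and can be computed either in $\cA$ or in $\Cp[[z]]$.

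\emph{In $\cA$.} By \eqref{eq:frobk}, $\nabla(H_kX)=H_k\nabla_kX$, where $\nabla_k=\delta-Q\varphi^k(q^{k_0}A)$. Every exponent of $z$ in $\varphi^k(q^{k_0}A)$ is divisible by $Q$. So $\nabla_k$ preserves the space of matrices in which all exponents of $z$ are congruent to a given $a$ modulo $Q$. On this space it has the form $a+QT_a$, where $T_a$ is an operator of norm at most $1$. By \eqref{eq:P}, $P(\nabla_k)$ has norm at most $1$ on each of these $Q$ spaces, and hence on $M_n(\cA)$. Thus
\[
\|Z\|=\bigl\|H_k\,P(\nabla_k)^n(H_k^{-1})\bigr\|\leq\bigl(\|H\|\,\|H^{-1}\|\bigr)^k.
\]

\emph{In $\Cp[[z]]$.} Here $\nabla(YX)=Y(\delta-N)X$, so $Z=Y\,P(\delta-N)^n(Y^{-1})$. The operator $P(\delta-N)^n$ multiplies the coefficient of $z^j$ by $P(j-N)^n$. This matrix vanishes for $0<j<Q$, because $P(j)=0$ and $N^n=0$. Hence
\[
Y\equiv Z\,P(-N)^{-n}\bmod z^Q.
\]

By \eqref{eq:P} and $P(0)=1$, the series $P(QT)^{-n}$ lies in $\Z_p[[T]]$. Substituting $T=-N/Q$ gives $\|P(-N)^{-n}\|\leq Q^{n-1}$. Altogether, $\|Y_j\|\leq(q^{n-1}\|H\|\,\|H^{-1}\|)^k$ whenever $k>k_0$ and $j<q^{k-k_0}$. So $\|Y_j\|$ grows at most polynomially in $j$, and $Y\in M_n(\cR)$.
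\end{proof}

\subsection{Proof of (i) of Theorem \ref{th:analytic}}
Part (i) follows from the case $i=1$ of the next proposition, since $f\in K[[z]]$.

\begin{prop}\label{prop:factor}
One has $L=D_{g_n}\cdots D_{g_1}$, where $g_1=f$ and $g_i\in\cU$ for every $i$.
\end{prop}

\begin{proof}
\emph{Reduction of order.} Start from $L_1=L$, $g_1=f$, and the solution $y_1=y$ of Lemma \ref{lem:conv}. Put $d=n-i$, and suppose that a monic operator $L_i\in\cM[\delta]$ of order $d+1$ annihilates a polynomial $y_i$ in $\ell$ over $\cM\cap\Cp[[z]]$, with leading term $g_i\ell^d/d!$ and $g_i(0)=1$. The coefficient of $\ell^d$ in $L_iy_i=0$ shows that $L_ig_i=0$. Right division then gives $L_i=L_{i+1}D_{g_i}$, with $L_{i+1}$ monic of order $d$. If $d\geq1$, write
\[
\frac{y_i}{g_i}=\frac{\ell^d}{d!}+t_i\frac{\ell^{d-1}}{(d-1)!}+\cdots.
\]
Then $L_{i+1}$ annihilates $y_{i+1}=g_i\,\delta(y_i/g_i)$. This polynomial has coefficients in $\cM\cap\Cp[[z]]$ and leading term $g_{i+1}\ell^{d-1}/(d-1)!$, where
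\begin{equation}\label{eq:g}
g_{i+1}=g_i\,(1+\delta t_i),\qquad g_{i+1}(0)=1.
\end{equation}
After $n$ steps we have $L=D_{g_n}\cdots D_{g_1}$.

\emph{Comparison of norms.} Take $\rho\in(0,1)$ outside $|\Cp^\times|=p^{\mathbb{Q}}$. A nonzero element of $\cR$ has exactly one monomial of largest norm at radius $\rho$. A geometric series therefore inverts it in the ring of Laurent series $\sum_{j\in\Z}c_jz^j$ with $|c_j|\rho^j\to0$ as $j\to\pm\infty$. So $\cM$ embeds in this ring, compatibly with $\delta$ and $|\cdot|_\rho$. There $1+\delta t_i$ has constant term $1$, whence $|1+\delta t_i|_\rho\geq1$. Also $|f|_\rho\geq|f(0)|=1$, because $f\in\cR$. By \eqref{eq:g},
\[
1\leq|g_1|_\rho\leq|g_2|_\rho\leq\cdots\leq|g_n|_\rho.
\]
Put $W=g_1\cdots g_n$. Comparing the coefficients of $\delta^{n-1}$ in the factorization gives $W'/W=-b_1/z$, which lies in $\cR$ by the MOM condition. So $W$ has neither zeros nor poles in $D_0$, and by Weierstrass preparation both $W$ and $1/W$ lie in $\cR$. Both have constant term $1$, so both have norm at least $1$, and $|W|_\rho=1$. Consequently $|g_i|_\rho=1$ for all $i$.

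\emph{Integrality.} Suppose that $y_i\in\cR[\ell]$, as is the case for $i=1$. Then $g_i\in\cR$, and letting $\rho\to1$ in $|g_i|_\rho=1$ gives $g_i\in\cU$. In particular $g_i$ is a unit of $\cR$, so $y_{i+1}\in\cR[\ell]$ if $i<n$. The proposition follows by induction.
\end{proof}

\section{Constructing analytic elements from approximate solutions}\label{sec:elements}

\subsection{Approximate solutions}

\begin{lemm}\label{lem:landau}
For $g,\tilde g\in\cU$, $u\in\cA$ and $Q\in\{p,p^2,p^3,\ldots\}$, one has
\[
|D_gu|\leq\max\bigl(Q^{-1}|u|,\ Q\,|D_{\tilde g}D_gu|\bigr).
\]
\end{lemm}

\begin{proof}
Put $w=u/g$, $v=(D_gu)/\tilde g$ and $\gamma=\tilde g/g\in\cU$. Then $\delta w=\gamma v$, and the claim reads $|v|\leq\max(Q^{-1}|w|,Q|\delta v|)$. Let $\Pi:\cA\to\cA$ keep only the monomials whose exponent is divisible by $Q$. Since $\delta z^j=jz^j$, we have
\[
|\Pi(\delta w)|\leq Q^{-1}|w|,\qquad|v-\Pi v|\leq Q|\delta v|.
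\]
Moreover $\Pi\gamma\in\cU$, and
\[
(\Pi\gamma)(\Pi v)=\Pi(\gamma\,\Pi v)=\Pi(\delta w)-\Pi\bigl(\gamma(v-\Pi v)\bigr).
\]
So both $\Pi v$ and $v-\Pi v$ satisfy the required bound.
\end{proof}

\begin{prop}\label{prop:approx}
If $(u_k)$ is a bounded sequence in $\cA$ with $Lu_k\to0$, then $D_fu_k\to0$. In particular, every solution of $L$ in $\cA$ is a constant multiple of $f$.
\end{prop}

\begin{proof}
With the $g_i$ of Proposition \ref{prop:factor}, put $\varepsilon_i=\limsup_k|D_{g_i}\cdots D_{g_1}u_k|$ and $\varepsilon_0=\limsup_k|u_k|$. These numbers are finite, and $\varepsilon_n=0$. For $0<i<n$, Lemma \ref{lem:landau} gives
\[
\varepsilon_i\leq\max(Q^{-1}\varepsilon_{i-1},\,Q\varepsilon_{i+1}).
\]
If $\varepsilon_{i+1}=0$, letting $Q\to\infty$ shows that $\varepsilon_i=0$. Hence $\varepsilon_1=0$. For a solution $u\in\cA$, the constant sequence $u_k=u$ gives $\delta(u/f)=0$.
\end{proof}

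\subsection{Proof of (ii) and (iii) of Theorem \ref{th:analytic}}
We begin with (iii). Choose $c_k\in\Cp$ with $|c_k|=\|H_k\|$, and let $x_k$ be a column of $c_k^{-1}H_k$ of norm $1$. By \eqref{eq:frobk},
\[
\|\delta x_k-Ax_k\|\leq q^{-k}\|A\|\longrightarrow0.
\]
Let $u_k\in E_p$ be the first entry of $x_k$. The first $n-1$ rows of this estimate show that
\[
x_k-(u_k,\delta u_k,\ldots,\delta^{n-1}u_k)^T\longrightarrow0,
\]
and the last row then shows that $Lu_k\to0$. Since $\|x_k\|=1$ and $|\delta^iu_k|\leq|u_k|\leq1$, we have $|u_k|=1$ for large $k$. Proposition \ref{prop:approx} now yields
\[
\frac{\delta u_k}{u_k}-\frac{\delta f}{f}=\frac{D_fu_k}{u_k}\longrightarrow0.
\]
As $E_p$ is closed in $\cA$, it contains $\delta f/f$. So $f'/f\in E_p\cap K[[z]]$, which is $E_{0,K}$ by Lemma \ref{lem:descent}.

For (ii), let $F=(f,\delta f,\ldots,\delta^{n-1}f)^T$. By \eqref{eq:frob}, $H\varphi(F)$ is a nonzero solution of $\delta x=Ax$ with entries in $\cA$. Its first entry is thus a nonzero solution of $L$, and by Proposition \ref{prop:approx} it equals $cf$ with $c\in\Cp^\times$. On the other hand, (iii) shows that the entries of $F$ lie in $E_pf$, so those of $H\varphi(F)$ lie in $E_p\varphi(f)$. Therefore $f/\varphi(f)\in E_p\cap K[[z]]=E_{0,K}$. \qed

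\begin{thebibliography}{99}

\bibitem{ADS} A. Adolphson, B. Dwork and S. Sperber, \emph{Growth of solutions of linear differential equations at a logarithmic singularity}, Trans. Amer. Math. Soc. \textbf{271} (1982), 245--252.

\bibitem{ASZ} A. Adolphson, S. Sperber and H. Zhang, \emph{Maximal unipotent monodromy and $p$-adic eigenvalue formulas}, arXiv:2611.05886.

\bibitem{BV} F. Beukers and M. Vlasenko, \emph{On $p$-integrality of instanton numbers}, arXiv:2109.10427.

\bibitem{Christol} G. Christol, \emph{Un th\'eor\`eme de transfert pour les disques singuliers r\'eguliers}, Ast\'erisque \textbf{119--120} (1984), 151--168.

\bibitem{DworkIII} B. Dwork, \emph{On $p$-adic differential equations III}, Invent. Math. \textbf{20} (1973), 35--45.

\bibitem{DR} B. Dwork and P. Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. \textbf{259} (1980), 559--577.

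\bibitem{Kedlaya} K. S. Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I: Unipotence and logarithmic extensions}, Compos. Math. \textbf{143} (2007), 1164--1212.

\bibitem{Kolchin} E. R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem{Robba} P. Robba, \emph{On the index of $p$-adic differential operators I}, Ann. of Math. (2) \textbf{101} (1975), 280--316.

\bibitem{Schneider} P. Schneider, \emph{Nonarchimedean Functional Analysis}, Springer, 2002.

\bibitem{Siegel} C. L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss., Phys.-Math. Kl. (1929), no.~1.

\bibitem{VM0} D. Vargas-Montoya, \emph{$p$-Integrality of canonical coordinates}, arXiv:2306.03495.

\bibitem{VM1} D. Vargas-Montoya, \emph{On the algebraic independence of $E$- and $G$-functions, I: A $p$-adic criterion}, arXiv:2502.00768.

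\bibitem{VM2} D. Vargas-Montoya, \emph{On the algebraic independence of $E$- and $G$-functions, II: An effective version}, arXiv:2507.20429.

\end{thebibliography}

\end{document}
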